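\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}
\swapnumbers

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sig}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Edgeworth expansions without ellipticity]{Generalized Edgeworth expansions for integer-valued functionals of Markov chains without ellipticity}
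\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_N$ be a sum of uniformly bounded integer-valued functionals of an inhomogeneous Markov chain. Dolgopyat and Hafouta expanded $\bbP(S_N=k)$ to all orders, with trigonometric corrections, for uniformly elliptic chains, and asked for an extension to $\phi$-mixing chains. We prove this extension with no further hypothesis. It also holds for $\rho$-mixing chains under a variance condition, and an example shows that this condition cannot be dropped. The expansions are explicit, their error terms decay in $k$, and they contain logarithmic terms which do not occur in the elliptic case. As an application we give a necessary and sufficient condition for the classical Edgeworth expansion of each order.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Consider an inhomogeneous Markov chain $(X_n)_{n\ge1}$ and integer-valued random variables $Y_n=f_n(X_n,X_{n+1})$ with $|Y_n|\le K$. Throughout the paper
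\[
S_N=\sum_{n=1}^NY_n,\qquad \bar S_N=S_N-\bbE S_N,\qquad \sig_N^2=\Var(S_N),\qquad k_N=\frac{k-\bbE S_N}{\sig_N},
\]
and $\fg$ is the standard Gaussian density. The central limit theorem for such sums, when $\sig_N\to\infty$, originates with Dobrushin \cite{Dob}; see also \cite{SV,Pel}. The local central limit theorem (LCLT) is the finer assertion that $\bbP(S_N=k)=\sig_N^{-1}\fg(k_N)+o(\sig_N^{-1})$ uniformly in $k$. For independent summands, Prokhorov \cite{Prok} proved that it holds when
\begin{equation}\label{Mcirc}
M_N^\circ(q)=\sum_{n=1}^N\Big(1-\max_x\bbP(Y_n\equiv x \bmod q)\Big)
\end{equation}
tends to infinity for every $q\ge2$. Homogeneous chains were treated by Nagaev \cite{Nag}, uniformly elliptic inhomogeneous chains by Dolgopyat and Sarig \cite{DS}, and chains satisfying $\psi$-mixing conditions by Merlev\`ede, M.~Peligrad and C.~Peligrad \cite{MPP}.

We are interested in the higher order terms. The following terminology is that of \cite{DH1,DH2}.

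\begin{definition}
The \emph{classical Edgeworth expansion of order $r$} holds if
\[
\sup_{k\in\bbZ}\Big|\bbP(S_N=k)-\sum_{b=1}^r\sig_N^{-b}P_{b,N}(k_N)\fg(k_N)\Big|=o(\sig_N^{-r})
\]
for some polynomials $P_{b,N}$ whose degrees and coefficients are bounded in $N$.
\end{definition}

For stationary sequences such expansions are studied in \cite{FL}. Without stationarity they can fail, because $S_N$ may equidistribute too slowly modulo some integer. Dolgopyat and Hafouta showed that finitely many oscillating terms repair the failure. They did so first for independent summands \cite[Theorem 2.1]{DH1}, and then \cite[Theorem 4]{DH2} for $Y_n=f_n(X_n)$ under the ellipticity condition
\begin{equation}\label{Ell}
C^{-1}\bbP(X_{n+1}\in A)\le\bbP(X_{n+1}\in A\,|\,X_n)\le C\,\bbP(X_{n+1}\in A).
\end{equation}
This condition forbids, for instance, any impossible transition between states of positive probability. In \cite[\S2.4]{DH2} they ask for an extension to more general mixing systems and single out $\phi$-mixing chains as the first open case.

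Ellipticity has since been relaxed in neighboring problems. Hafouta and Williams \cite{HW} extended the Berry--Esseen theorem of \cite{DH3} to $\phi$-mixing chains. Hafouta \cite{Haf} proved lattice and non-lattice local limit theorems for Markov shifts, assuming equicontinuity of the transition probabilities and a lower bound on the mass they give to balls. Hafouta, Pathirana and Williams \cite{HPW} obtained non-lattice local limit theorems and expansions of the distribution function under a one-step Doeblin condition, and for certain $\phi$-mixing chains in a random environment. These works do not give higher order trigonometric expansions, for which \cite{DH2} is, to our knowledge, the most general result.

\subsection{Our results}
Theorem \ref{Main} gives trigonometric expansions of all orders for every $\phi$-mixing chain, with no assumption on the arithmetic of $f_n$ or on the rate of growth of $\sig_N$. It also covers $\rho$-mixing chains which satisfy a variance condition. It contains the expansions and the quantitative Prokhorov theorem of \cite{DH2}; see Corollary \ref{Cor} and Remark \ref{Compare}. Theorem \ref{Crit} characterizes the classical expansion of each order. Even under \eqref{Ell}, only a necessary condition and a different sufficient condition were available \cite[Theorem 9]{DH2}. Theorem \ref{Sharp} shows that $\rho$-mixing alone, and hence $\alpha$-mixing, is not enough.

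The proof in \cite{DH2} conditions on the chain at a sparse set of bad times, and ellipticity keeps the conditioned chain under control. We do not condition. Instead we show that, for $t$ in a finite set of resonant frequencies, the ratio
\begin{equation}\label{Fdef}
F_t(z)=\frac{\bbE[e^{itS_N}e^{z\bar S_N}]}{\bbE[e^{z\bar S_N}]}
\end{equation}
is holomorphic and uniformly bounded in a disc of radius $c/\ln\sig_N$ (Proposition \ref{Key}). The expansions then follow from Cauchy's estimates.

Several ingredients have precedents. For independent summands, the characteristic function near a resonance is compared with the one near zero in \cite[\S4.1]{DH1}. The role of coboundaries as obstructions to the LCLT is developed in \cite{DS}, and cutting time into blocks on which a twisted operator contracts is an idea from \cite{DH4}. Lemma \ref{Cheeger} is a time-dependent analogue of the Cheeger inequalities for connection and magnetic Laplacians \cite{BSS,LLPP}. Theorem \ref{RPF} is an $L^2$ version of the sequential Perron--Frobenius theorems in \cite{HK,DH3}.

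\section{Main results}
\subsection{Mixing conditions}
The state spaces are arbitrary measurable spaces, and $\mu_n$ is the law of $X_n$. The mixing coefficients of the chain are
\begin{align*}
\phi(m)&=\sup_n\,\sup\big\{|\bbP(B|A)-\bbP(B)|:\ A\in\sig(X_n),\ \bbP(A)>0,\ B\in\sig(X_{n+m})\big\},\\
\rho(m)&=\sup_n\,\sup\big\{\|\bbE[g(X_{n+m})|X_n]\|_{L^2}:\ \mu_{n+m}(g)=0,\ \mu_{n+m}(|g|^2)\le1\big\}.
\end{align*}
The chain is $\phi$-mixing if $\phi(m)\to0$ and $\rho$-mixing if $\rho(m)\to0$. We use two hypotheses, with constants $C_0\ge1$ and $\theta\in(0,1)$.

\smallskip
\noindent{\bf (M)} $\rho(m)\le C_0\theta^m$ for all $m$.

\smallskip
\noindent{\bf (V)} For each $N$ there are real functions $\beta_n$ with $|\beta_n|\le C_0$ such that
\[
\sum_{n=1}^N\Var\big(Y_n+\beta_{n+1}(X_{n+1})-\beta_n(X_n)\big)\le C_0(1+\sig_N^2).
\]
Since $\rho$ is submultiplicative, (M) holds as soon as $\rho(m)<1$ for one $m$.

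\begin{proposition}\label{Classes}
Each of the following conditions implies {\rm(M)} and {\rm(V)}.

(a) $\phi(m)<\frac12$ for some $m$. In this case $C_0,\theta$ depend only on $K,m,\phi(m)$.

(b) $Y_n=f_n(X_n)$ and $\rho(1)<1$.

(c) $\rho(m)<1$ for some $m$, and $\liminf\sig_N^2/N>0$.
\end{proposition}

Case (a) covers all $\phi$-mixing chains, in particular those with a Doeblin or Dobrushin condition in any fixed number of steps. One of our bounds improves under the following optional hypothesis.

\smallskip
\noindent{\bf (D)} There is $m_0$ such that $\bbP(X_{n+m_0}\in A|X_n)\le C_0\bbP(X_{n+m_0}\in A)$ a.s., for all $n$ and $A$.

\smallskip
We put $\ell_N=\ln\sig_N$ in general, and $\ell_N=1$ when (D) is assumed.

\subsection{Generalized expansions}
Without ellipticity the sums \eqref{Mcirc} must be corrected by coboundaries. For $q\ge2$ let
\begin{equation}\label{Mdef}
M_N(q)=\inf_{U}\sum_{n=1}^N\bbP\big(Y_n+U_{n+1}(X_{n+1})-U_n(X_n)\not\equiv0\bmod q\big),
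\end{equation}
where the infimum is over measurable integer-valued functions $U_1,\dots,U_{N+1}$.

Given an integer $J\ge2$ and $0\le a<J$, put
\[
t_a=\frac{2\pi a}{J},\qquad q_a=\frac{J}{\gcd(a,J)},\qquad M_N=\min_{0<a<J}M_N(q_a).
\]
We call the $t_a$ \emph{resonant points}. Let $\kappa_j$ be the $j$-th cumulant of $S_N$. Define polynomials $\Pi_{a,b}$ by expanding in powers of $\ve$:
\begin{equation}\label{PiDef}
F_{t_a}(\ve w)\exp\Big(\sum_{j\ge3}\frac{\kappa_j}{j!\,\sig_N^2}\,\ve^{j-2}w^j\Big)=\sum_{b\ge1}\ve^{b-1}\Pi_{a,b}(w).
\end{equation}
Let $P_{a,b,N}(x)$ be obtained from $\Pi_{a,b}(w)$ by replacing each $w^j$ with the Hermite polynomial $H_j(x)=(-1)^j\fg^{(j)}(x)/\fg(x)$. Since $F_0=1$, the $P_{0,b,N}$ are the usual Edgeworth polynomials. The first two polynomials are
\begin{equation}\label{First}
\begin{split}
P_{a,1,N}&=\bbE[e^{it_aS_N}],\\
P_{a,2,N}(x)&=\bbE[e^{it_aS_N}\bar S_N]\,x+\bbE[e^{it_aS_N}]\frac{\kappa_3}{6\sig_N^2}(x^3-3x).
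\end{split}
\end{equation}
Finally, set
\[
\cE_{r,N}(k)=\sum_{a=0}^{J-1}\sum_{b=1}^r\frac{P_{a,b,N}(k_N)}{\sig_N^b}\,\fg(k_N)\,e^{-it_ak}.
\]

\begin{theorem}\label{Main}
Assume {\rm(M)} and {\rm(V)}; for example, let the chain be $\phi$-mixing. There are an even integer $J$ and constants $c,\sig_*>0$ such that the following holds whenever $\sig_N\ge\sig_*$.

(i) For all integers $r\ge1$, $p\ge0$ and $k$,
\[
|\bbP(S_N=k)-\cE_{r,N}(k)|\le C_{r,p}\,\frac{1+e^{-cM_N}\ell_N^{\,r}}{\sig_N^{r+1}(1+|k_N|)^p}.
\]

(ii) The degree of $P_{a,b,N}$ is at most $3(b-1)$. Its coefficients are bounded by $C_b$ if $a=0$, and by $C_b\,e^{-cM_N(q_a)}\ell_N^{\,b-1}$ if $a\ne0$.

Apart from the indicated dependence on $r,p,b$, the integer $J$ and all constants depend only on $K,C_0,\theta$ (and on $m_0$ if {\rm(D)} is assumed).
\end{theorem}

As the constants are uniform, the theorem applies to triangular arrays. Summing (i) over $k$ with $p=2$ gives an expansion in total variation, with error $O(\ell_N^{\,r}\sig_N^{-r})$. For $r=1$ the theorem reads
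\[
\bbP(S_N=k)=J\,\bbP(S_N\equiv k\bmod J)\,\frac{\fg(k_N)}{\sig_N}+O\Big(\frac{\ell_N}{\sig_N^2}\Big).
\]
The logarithms can be hidden by regrouping terms. This gives a statement of the same form as \cite[Theorem 4]{DH2}.

\begin{corollary}\label{Cor}
Assume {\rm(M)}, {\rm(V)} and $\sig_N\to\infty$.

(i) There are polynomials $\hat P_{a,b,N}$ of degree at most $3b$, with coefficients bounded in $N$, such that for every $r\ge1$, uniformly in $k$,
\[
\bbP(S_N=k)=\sum_{a=0}^{J-1}\sum_{b=1}^r\frac{\hat P_{a,b,N}(k_N)}{\sig_N^b}\,\fg(k_N)\,e^{-it_ak}+O(\sig_N^{-r-1}).
\]

(ii) If $M_N\ge(r/c)\ln\sig_N$, then the classical expansion of order $r$ holds with error $O(\sig_N^{-r-1})$. If $M_N\to\infty$, then the LCLT holds.
\end{corollary}

\begin{remark}\label{Compare}
Suppose that $Y_n=f_n(X_n)$ and $\rho(1)<1$. We check in \S\ref{SecProk} that
\begin{equation}\label{MM}
M_N(q)\le M_N^\circ(q)\le1+\frac{2M_N(q)}{1-\rho(1)},\qquad\text{and}\qquad M^\circ_N(q)\ge c\sig_N^2\ \text{ if }q>2K.
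\end{equation}
So the terms with $q_a>2K$ are exponentially small and can be discarded, which leaves a set of frequencies depending only on $K$. Also, $\min_{2\le q\le2K}M_N^\circ(q)$ can replace $M_N$ in Corollary \ref{Cor}(ii), with a different $c$. Condition \eqref{Ell} implies $\rho(1)\le1-C^{-1}$ and (D). Thus we recover the main theorem of \cite{DH2}, and in its setting no logarithms occur. Our threshold $r/c$ depends on the mixing constants, as does the one obtained in \cite[\S4.2]{DH2}.
\end{remark}

\subsection{Classical expansions}
The next result extends \cite[Theorem 1.5]{DH1} from independent summands to Markov chains.

\begin{theorem}\label{Crit}
Assume {\rm(M)}, {\rm(V)} and $\sig_N\to\infty$. The classical Edgeworth expansion of order $r$ holds if and only if
\begin{equation}\label{CritEq}
\bbE\big[e^{it_aS_N}\bar S_N^{\,j}\big]=o(\sig_N^{j+1-r})\qquad\text{for all }0<a<J,\ 0\le j<r.
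\end{equation}
In that case one can take $P_{b,N}=P_{0,b,N}$. In particular, the LCLT holds if and only if the law of $S_N$ modulo $J$ converges to the uniform law.
\end{theorem}

\subsection{The role of the hypotheses and open problems}
Neither the logarithm in Theorem \ref{Main} nor hypothesis (V) can be removed.

\begin{theorem}\label{Sharp}
(i) There is a triangular array with $K=3$, $\phi(2)\le\frac14$ and $\sig_N\to\infty$, for which
\[
\sup_k|\bbP(S_N=k)-\cE_{1,N}(k)|\ge c\,\sig_N^{-2}\ln\sig_N
\]
for large $N$, with some $c>0$.

(ii) There is a chain with finite state spaces and $\rho(1)\le\frac{15}{16}$, and there are $Y_n=f_n(X_n,X_{n+1})\in\{-1,0,1\}$, such that $\sig_N\to\infty$ and
\[
\limsup_{N\to\infty}\ \sig_N\max_k\bbP(S_N=k)=\infty.
\]
\end{theorem}

An expansion as in Corollary \ref{Cor}(i), with any finite set of frequencies, forces $\max_k\bbP(S_N=k)=O(\sig_N^{-1})$. So in (ii) there is no such expansion even for $r=1$, although the chain is exponentially $\rho$-mixing and therefore exponentially $\alpha$-mixing.

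We do not treat the conditional expansions of \cite{DH2}. They are required to be uniform in the conditioning, and this fails for very simple $\phi$-mixing chains. For example, let $X_n$ be the length of the current run of heads in fair coin tossing and let $Y_n=\one_{\{X_n>0\}}$. Then $S_N$ is binomial, but it is deterministic given $X_N=N$. We also leave open the case of unbounded $Y_n$ under moment assumptions.

\section{Auxiliary results}
Until the end of Section \ref{SecRes} we fix $N$ and write $\sig=\sig_N\geq\sig_*\ge3$ and $\ell=\ell_N$. The letters $C,c$ denote positive constants which may change from line to line. They depend only on the parameters listed in Theorem \ref{Main}.

\subsection{Transfer operators}
An \emph{interval} is a set of integers $I=[j,j')$ with $1\le j\le j'\le N+1$, and $S_I=\sum_{n\in I}Y_n$. If $Z$ is a bounded function of $X_j,\dots,X_{j'}$, define $T_I[Z]:L^2(\mu_{j'})\to L^2(\mu_j)$ by
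\[
(T_I[Z]g)(X_j)=\bbE[Z\,g(X_{j'})\,|\,X_j].
\]
Write $T_I=T_I[1]$ and $T_n=T_{[n,n+1)}$. Norms without a subscript are $L^2$ norms or the corresponding operator norms. We use the following facts without further comment.
\begin{itemize}
\item $T_I[Z]\,T_{I'}[Z']=T_{I\cup I'}[ZZ']$ when $I'$ starts where $I$ ends.
\item $\|T_I[Z]\|\le\|Z\|_\infty$, and $\|T_I[Z]\|\le\|T_I[Z']\|$ if $|Z|\le Z'$.
\item $\|T_I[Z]\|$ is unchanged if $Z$ is multiplied by a unimodular function of $X_j$ or of $X_{j'}$.
\end{itemize}
Hypothesis (M) says that
\begin{equation}\label{Gap}
\|T_Ig-\mu_{j'}(g)\|\le C_0\theta^{|I|}\|g-\mu_{j'}(g)\|.
\end{equation}

\subsection{A Poincar\'e inequality}
Let $\tau=(1+\theta)/2$. For $g\in L^2(\mu_n)$ define the seminorm
\[
[g]_n=\sum_{m=0}^{n-1}\tau^{-m}\big\|T_{[n-m,n)}(g-\mu_n(g))\big\|.
\]
By \eqref{Gap} and a shift of the summation index,
\begin{equation}\label{Semi}
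\|g-\mu_n(g)\|\le[g]_n\le C\|g-\mu_n(g)\|,\qquad [T_ng']_n\le\tau[g']_{n+1}\quad(g'\in L^2(\mu_{n+1})).
\end{equation}

\begin{lemma}\label{Poinc}
Let $I=[j,j')$ and let $g_n\in L^2(\mu_n)$, $j\le n\le j'$, satisfy $\|g_n\|\le1$. Then
\[
\sum_{n=j}^{j'}\|g_n-\mu_n(g_n)\|^2\le C\Big(1+\sum_{n\in I}\bbE|g_{n+1}(X_{n+1})-g_n(X_n)|^2\Big).
\]
\end{lemma}
\begin{proof}
Let $e_n=\|g_{n+1}(X_{n+1})-g_n(X_n)\|$. Jensen's inequality gives $\|T_ng_{n+1}-g_n\|\le e_n$, so $[g_n]_n\le\tau[g_{n+1}]_{n+1}+Ce_n$. Iterating,
\[
[g_n]_n\le C\tau^{j'-n}+C\sum_{n\le m<j'}\tau^{m-n}e_m .
\]
The lemma follows from Young's convolution inequality.
\end{proof}

\subsection{The moment generating function near zero}
Replacing $\beta_1$ and $\beta_{N+1}$ by $0$ changes the sum in (V) by a bounded amount, so we assume that they vanish. Let $\xi_n$ be $Y_n+\beta_{n+1}(X_{n+1})-\beta_n(X_n)$ minus its expectation, and put
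\[
v_n=\bbE\xi_n^2,\qquad\Xi_I=\sum_{n\in I}\xi_n,\qquad V_I=\sum_{n\in I}v_n,\qquad R_I(z)=T_I[e^{z\Xi_I}].
\]
Then $|\xi_n|\le C$, $\Xi_{[1,N+1)}=\bar S_N$ and $V_{[1,N+1)}\le C\sig^2$. The following theorem is proved in Appendix \ref{AppRPF}.

\begin{theorem}\label{RPF}
There are constants $z_0>0$, $C_1\ge1$ and functions $\la_1,\dots,\la_N$, holomorphic in a neighborhood of the disc $|z|\le z_0$, with the following properties. Write $\la_I=\prod_{n\in I}\la_n$. For $|z|\le z_0$ and every interval $I$ we have $|\la_n(z)-1|\le\frac12$ and
\begin{gather}
\bbE e^{z\bar S_N}=\la_{[1,N+1)}(z),\qquad\|R_I(z)\|\le C_1|\la_I(z)|,\label{PF1}\\
\sum_{n\in I}|\la_n(z)-1|\le C|z|^2(1+V_I).\label{PF2}
\end{gather}
\end{theorem}

Consequently $\Lambda(z)=\sum_n\log\la_n(z)=\sum_{j\ge2}\kappa_jz^j/j!$ is holomorphic and bounded by $C\sig^2$ on $|z|\le z_0$. By Cauchy's estimates and the maximum principle,
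\begin{equation}\label{Cum}
|\kappa_j|\le C\,j!\,z_0^{-j}\sig^2,\qquad|\Lambda(z)-\sig^2z^2/2|\le C\sig^2|z|^3\quad(|z|\le z_0).
\end{equation}
In particular, there is a constant $s_0\in(0,z_0]$ such that
\begin{equation}\label{NearZero}
|\bbE e^{isS_N}|\le e^{-\sig^2s^2/4}\qquad\text{for real }|s|\le s_0.
\end{equation}

\subsection{Proof of Proposition \ref{Classes}}
(a) For bounded real $g$ of mean zero we have $\|\bbE[g(X_{n+m})|X_n]\|_\infty\le2\phi(m)\|g\|_\infty$. Hence, for all $l$,
\begin{equation}\label{Linf}
\|\bbE[g(X_{n+l})|X_n]\|_\infty\le(2\phi(m))^{\lfloor l/m\rfloor}\|g\|_\infty .
\end{equation}
So $\phi(l)$ decays exponentially, and (M) follows from the classical inequality $\rho(l)\le2\sqrt{\phi(l)}$; see \cite{Br}.

For (V) we use the martingale decomposition, as in \cite{SV}. Let $\beta_{N+1}=0$ and $\beta_n(X_n)=\sum_{j=n}^N\bbE[Y_j-\bbE Y_j|X_n]$. These functions are uniformly bounded by \eqref{Linf}. The variables $d_n=Y_n-\bbE Y_n+\beta_{n+1}(X_{n+1})-\beta_n(X_n)$ satisfy $\bbE[d_n|X_1,\dots,X_n]=0$, and $\bar S_N=\beta_1(X_1)+\sum_nd_n$. By orthogonality, $\sum_n\Var(d_n)\le\sig_N^2$.

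(b) Take $\beta_n=0$ and apply Peligrad's inequalities \cite[Proposition 13]{Pel}, which state that for $Y_n=f_n(X_n)$,
\begin{equation}\label{PelEq}
\frac{1-\rho(1)}{1+\rho(1)}\sum_{n=1}^N\Var(Y_n)\le\sig_N^2\le\frac{1+\rho(1)}{1-\rho(1)}\sum_{n=1}^N\Var(Y_n).
\end{equation}

(c) Take $\beta_n=0$ and use $\sum_{n\le N}\Var(Y_n)\le K^2N$.\qed

\section{The characteristic function away from resonant points}
\subsection{Distance to coboundaries}
For real $t$ and an interval $I=[j,j')$ define
\[
D_I(t)=\inf_u\sum_{n\in I}\bbE\big|e^{itY_n}u_{n+1}(X_{n+1})-u_n(X_n)\big|^2,
\]
where the infimum is over measurable functions $u_j,\dots,u_{j'}$ of modulus one. Write $D=D_{[1,N+1)}$. The function $D$ is $2\pi$-periodic, and $D\ge\sum D_I$ for any family of disjoint intervals $I$. Passing from $u_n$ to $u_n^q$ shows that
\begin{equation}\label{Power}
D(qt)\le q^2D(t)\qquad(q=1,2,\dots).
\end{equation}

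\begin{lemma}\label{Cheeger}
For all $t$ and $I$ we have $1-CD_I(t)\le\|T_I[e^{itS_I}]\|\le Ce^{-cD_I(t)}$.
\end{lemma}
\begin{proof}
We begin with the upper bound. Take $g_{j'}$ with $\|g_{j'}\|=1$ and $T_I[e^{itS_I}]g_{j'}\ne0$. Going backwards, define $\alpha_n\in(0,1]$ and unit vectors $g_n$ by $T_n[e^{itY_n}]g_{n+1}=\alpha_ng_n$. Then
\[
e_n^2:=\bbE|e^{itY_n}g_{n+1}(X_{n+1})-g_n(X_n)|^2=2(1-\alpha_n),
\]
and therefore
\[
\|T_I[e^{itS_I}]g_{j'}\|=\prod_{n\in I}\alpha_n\le\exp\Big(-\frac12\sum_{n\in I}e_n^2\Big).
\]
Let $u_n=g_n/|g_n|$, with $u_n=1$ where $g_n=0$. Since $0\le\mu_n(|g_n|)\le1$,
\[
\|u_n-g_n\|^2=2\big(1-\mu_n(|g_n|)\big)\le2\big(1-\mu_n(|g_n|)^2\big)=2\big\||g_n|-\mu_n(|g_n|)\big\|^2.
\]
Also $\big\||g_{n+1}(X_{n+1})|-|g_n(X_n)|\big\|\le e_n$. Lemma \ref{Poinc}, applied to the functions $|g_n|$, gives $\sum\|u_n-g_n\|^2\le C(1+\sum e_n^2)$. By the triangle inequality, $D_I(t)\le C(1+\sum e_n^2)$, and the upper bound follows.

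For the lower bound take any unimodular $u_n$ and write
\[
e^{itY_n}u_{n+1}(X_{n+1})\overline{u_n(X_n)}=e^{i\vartheta_n},\qquad|\vartheta_n|\le\pi .
\]
Put $\Theta=\sum_{n\in I}\vartheta_n$. Then
\[
\|T_I[e^{itS_I}]\|\ge|\langle T_I[e^{itS_I}]u_{j'},u_j\rangle|=|\bbE e^{i\Theta}|\ge1-\tfrac12\Var(\Theta).
\]
By \eqref{Gap} and the Markov property, $|\Cov(\vartheta_n,\vartheta_{n+m})|\le C_0\theta^{m-1}\|\vartheta_n\|\|\vartheta_{n+m}\|$ for $m\ge1$. Hence
\[
\Var(\Theta)\le C\sum_{n\in I}\bbE\vartheta_n^2\le C\sum_{n\in I}\bbE|e^{i\vartheta_n}-1|^2.
\]
It remains to take the infimum over $u$.
\end{proof}

\subsection{Locating the resonances}
We now fix the integer in Theorem \ref{Main}. Let $m_*=\max(2,\lceil2\pi/s_0\rceil)$ and $J=m_*!$.

\begin{proposition}\label{Away}
For all real $t$,
\[
|\bbE e^{itS_N}|\le C\exp\big(-c\,\sig^2\dist(t,\tfrac{2\pi}J\bbZ)^2\big).
\]
\end{proposition}
\begin{proof}
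We first show that
\begin{equation}\label{Dlow}
D(s)\ge c\sig^2s^2-C\qquad\text{for }|s|\le s_0.
\end{equation}
Cut $[1,N+1)$ from left to right, closing an interval $I$ as soon as $|\la_I(is)|\le1/(2C_1)$. This produces $\nu\ge0$ closed intervals and a remainder. Since $|\la_n|\ge\frac12$, each piece, including the remainder, has $|\la_I(is)|\ge1/(4C_1)$. By \eqref{PF1} and \eqref{NearZero},
\[
(4C_1)^{-\nu-1}\le e^{-\sig^2s^2/4},
\]
so $\nu\ge c\sig^2s^2-1$. On each closed interval $\|T_I[e^{isS_I}]\|=\|R_I(is)\|\le\frac12$. The lower bound in Lemma \ref{Cheeger} gives $D_I(s)\ge c$ on these intervals, and summing proves \eqref{Dlow}.

Now let $t$ be arbitrary. By Dirichlet's approximation theorem there are integers $1\le q\le m_*$ and $l$ such that $s=qt-2\pi l$ satisfies $|s|\le2\pi/m_*\le s_0$. By \eqref{Power} and \eqref{Dlow},
\[
D(t)\ge q^{-2}D(s)\ge c\sig^2|t-2\pi l/q|^2-C.
\]
Since $q$ divides $J$, the upper bound in Lemma \ref{Cheeger} completes the proof.
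\end{proof}

\subsection{Rounding to roots of unity}
Define $M_I(q)$ as in \eqref{Mdef}, with the sum restricted to $n\in I$.

\begin{lemma}\label{Round}
Let $0<a<J$, $t=t_a$ and $q=q_a$. Then $M_I(q)\le C(1+D_I(t))$. Consequently,
\[
\|T_I[e^{itS_I}]\|\le Ce^{-cM_I(q)}.
\]
\end{lemma}
\begin{proof}
Put $d=1+D_I(t)$, and choose unimodular $u_n$ for which the sum defining $D_I(t)$ is at most $d$. Since $e^{iqtY_n}=1$,
\[
\sum_{n\in I}\bbE|u_{n+1}^q(X_{n+1})-u_n^q(X_n)|^2\le q^2d.
\]
Choose constants $\gamma_n$ of modulus one such that $\overline{\gamma_n^q}\,\mu_n(u_n^q)\ge0$. Then
\[
\|u_n^q-\gamma_n^q\|^2=2\big(1-|\mu_n(u_n^q)|\big)\le2\|u_n^q-\mu_n(u_n^q)\|^2,
\]
so $\sum\|u_n^q-\gamma_n^q\|^2\le Cd$ by Lemma \ref{Poinc}.

The number $e^{it}$ is a primitive $q$-th root of unity. Choose $U_n(x)\in\{0,\dots,q-1\}$ so that $e^{itU_n(x)}$ is a $q$-th root of unity nearest to $u_n(x)/\gamma_n$. Since $|e^{i\omega}-1|\le|e^{iq\omega}-1|$ for $|\omega|\le\pi/q$, we have $|u_n-\gamma_ne^{itU_n}|\le|u_n^q-\gamma_n^q|$. Hence the variables $Z_n=Y_n+U_{n+1}(X_{n+1})-U_n(X_n)$ satisfy
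\[
\sum_{n\in I}\bbE|e^{itZ_n}-\gamma_n/\gamma_{n+1}|^2\le Cd.
\]
Let $e^{itm_n}$ be a $q$-th root of unity nearest to $\gamma_n/\gamma_{n+1}$. Every other $q$-th root is at distance at least $\sin(\pi/q)$ from this number. Thus $\sum_{n\in I}\bbP(Z_n\not\equiv m_n\bmod q)\le Cd$. Replacing $U_n$ by $U_n-\sum_{j\le l<n}m_l$ replaces $Z_n$ by $Z_n-m_n$. This proves the first claim, and the second follows from Lemma \ref{Cheeger}.
\end{proof}

\section{Nonzero resonant points and the proof of Theorem \ref{Main}}\label{SecRes}
Fix $0<a<J$ and write $t=t_a$, $q=q_a$. The main estimate of the paper is the following.

\begin{proposition}\label{Key}
The function $F_t$ in \eqref{Fdef} is holomorphic on $|z|\le z_0$, and
\[
|F_t(z)|\le Ce^{-cM_N(q)}\qquad\text{for }|z|\le c/\ell.
\]
\end{proposition}

For $|z|\le z_0$ consider the holomorphic family of operators
\[
G_I(z)=\la_I(z)^{-1}\,T_I[e^{itS_I+z\Xi_I}].
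\]
It is multiplicative over consecutive intervals, and $F_t(z)=\mu_1(G_{[1,N+1)}(z)\one)$ by \eqref{PF1}. In particular $F_t$ is holomorphic. Put $L=\lceil2\ln\sig/\ln(1/\theta)\rceil$, so that $\theta^L\le\sig^{-2}$. If (D) is assumed, put $L=m_0$ instead. In both cases $L\le C\ell$.

\subsection{Intervals with a bounded defect}
\begin{lemma}\label{Bounded}
For every $A>0$ there is a constant $C_A$ such that $\|G_I(z)\|\le C_A$ whenever $M_I(q)\le A$ and $|z|\le z_0/(2L)$.
\end{lemma}
\begin{proof}
Choose integer-valued $U_n$ such that $W_n=e^{it(Y_n+U_{n+1}(X_{n+1})-U_n(X_n))}$ satisfy $\sum_{n\in I}\bbP(W_n\ne1)\le A+1$. Write $W_B=\prod_{n\in B}W_n$. The product $W_I$ differs from $e^{itS_I}$ by unimodular functions of the endpoints, so
\[
\|G_I(z)\|=\big\|\la_I(z)^{-1}T_I[W_Ie^{z\Xi_I}]\big\|.
\]
We first treat the general case and return to (D) at the end.

\smallskip
\emph{Step 1: blocks.} Cut $I$ from left to right, closing a block $B$ as soon as both $|B|\ge L$ and $V_B\ge1$. Attach the remainder to the last closed block. If no block is closed, let $I$ be the only block. Since $v_n\le C$, the resulting blocks $B_1,\dots,B_\nu$ satisfy
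\[
V_{B_m}\le CL,\qquad\nu\le C\sig^2,\qquad|B_m|\ge L\ \text{ if }\nu>1.
\]
Let $B$ be one of them. By \eqref{PF2} we have $C^{-1}\le|\la_B(z)|\le C$ for $|z|\le z_0/(2L)$. By \eqref{PF1} and \eqref{PF2} there is a constant $C_2$ such that
\[
\|T_B[e^{z_0|\Xi_B|}]\|\le\|R_B(z_0)\|+\|R_B(-z_0)\|\le e^{C_2L}.
\]
Define $H>0$ by $e^{C_2-z_0H/2}=\theta$, and put $\Gamma_B=e^{z_0|\Xi_B|-z_0HL/2}$. If $|\Xi_B|\le HL$, then $|e^{z\Xi_B}|\le e^{z_0H/2}$. Otherwise $|e^{z\Xi_B}|\le e^{z_0|\Xi_B|/2}\le\Gamma_B$. Therefore
\begin{equation}\label{Trunc}
|e^{z\Xi_B}|\le C(1+\Gamma_B),\qquad\|T_B[\Gamma_B]\|\le\theta^L.
\end{equation}

\smallskip
\emph{Step 2: the effect of one block.} Set
\[
\cA_m=\frac{T_{B_m}[W_{B_m}e^{z\Xi_{B_m}}]}{\la_{B_m}(z)},\qquad\cB_m=\frac{R_{B_m}(z)}{\la_{B_m}(z)},\qquad\Delta_m=\cA_m-\cB_m.
\]
These operators have bounded norms by \eqref{Trunc}. Every product $\cB_m\cB_{m+1}\cdots\cB_{m'}$ has norm at most $C_1$ by \eqref{PF1}. Let $E_m=\{W_{B_m}\ne1\}$ and $p_m=\bbP(E_m)$, so that $\sum p_m\le A+1$. We claim that
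\begin{align}
\|\cA_{m-1}\Delta_m\cB_{m+1}\|&\le C(p_m+\theta^L)&&(1<m<\nu),\label{Sand1}\\
\|\cA_{m-1}\Delta_m\|&\le C(\sqrt{p_m}+\theta^L)&&(1<m\le\nu).\label{Sand2}
\end{align}
The operator in \eqref{Sand1} has the form $T_{B_{m-1}\cup B_m\cup B_{m+1}}[Z]$ with
\[
|Z|\le C\,\one_{E_m}(1+\Gamma_{B_{m-1}})(1+\Gamma_{B_m})(1+\Gamma_{B_{m+1}}).
\]
Expand this product. By \eqref{Trunc}, the terms containing a factor $\Gamma$ contribute $O(\theta^L)$. The remaining term is a constant times $T_{B_{m-1}}T_{B_m}[\one_{E_m}]T_{B_{m+1}}$. By \eqref{Gap}, each of the two outer factors can be replaced by the operator of taking the mean, at a cost $O(\theta^L)$. What is left sends $g$ to $p_m$ times the mean of $g$, and so has norm $p_m$. This proves \eqref{Sand1}.

The same argument reduces \eqref{Sand2} to the Cauchy--Schwarz bound $|\bbE[\one_{E_m}g(X_n)]|\le\sqrt{p_m}\,\|g\|$, where $X_n$ is the state at the right endpoint of $B_m$.

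\smallskip
\emph{Step 3: summation.} We use the telescoping identity
\[
\cA_1\cdots\cA_n=\cB_1\cdots\cB_n+\sum_{m=1}^n\cA_1\cdots\cA_{m-1}\Delta_m\cB_{m+1}\cdots\cB_n .
\]
Let $x_n=\max_{0\le m\le n}\|\cA_1\cdots\cA_m\|$, with $x_0=1$. The first product on the right and the term $m=1$ are bounded. Apply \eqref{Sand1} to the terms with $1<m<n$ and \eqref{Sand2} to the term $m=n$. Since $C\sqrt{p_n}\le\frac12+\frac12C^2p_n$, we obtain
\[
\|\cA_1\cdots\cA_n\|\le C+\tfrac12x_n+C\sum_{m=2}^n(p_m+\theta^L)x_{m-2}.
\]
The right side is nondecreasing in $n$, so it also bounds $x_n$. Absorb $\frac12x_n$ and apply the discrete Gronwall inequality. This gives
\[
\|G_I(z)\|\le x_\nu\le C\exp\big(C(A+1+\nu\theta^L)\big),
\]
and $\nu\theta^L\le C$. The general case follows.

\smallskip
Under (D), cut $I$ into blocks with $m_0\le|B_m|<2m_0$, or use a single block if $|I|<m_0$. Then $|e^{z\Xi_B}|$ and $|\la_B(z)|^{-1}$ are bounded, so no $\Gamma_B$ is needed. Moreover, for $|B|\ge m_0$ and $g\ge0$, the function $T_Bg$ is at most $C_0$ times the mean of $g$. Using this in place of \eqref{Gap} gives \eqref{Sand1} and \eqref{Sand2} without the terms $\theta^L$. Step 3 then applies without these terms.
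\end{proof}

\subsection{Proof of Proposition \ref{Key}}
By Lemma \ref{Round} there is a constant $A>0$ such that $M_I(q)\ge A$ implies $\|G_I(0)\|\le\frac14$. Adding one index to $I$ increases $M_I(q)$ by at most $1$. For consecutive intervals,
\[
M_{I\cup I'}(q)\le M_I(q)+M_{I'}(q)+1,
\]
because the two families $U_n$ can be joined at the cost of one summand.

Cut $[1,N+1)$ from left to right, closing an interval as soon as $M_I(q)\ge A$. We get $\nu\ge0$ closed intervals and a remainder. Every piece has $M_I(q)\le A+1$, so $M_N(q)\le(\nu+1)(A+2)$. By Lemma \ref{Bounded}, on every piece $\|G_I(z)\|\le C_{A+1}$ for $|z|\le z_0/(2L)$. The Schwarz lemma gives
\[
\|G_I(z)-G_I(0)\|\le4C_{A+1}L|z|/z_0\le\tfrac14\qquad\text{for }|z|\le c/\ell,
\]
if $c$ is small enough. For such $z$ we have $\|G_I(z)\|\le\frac12$ on each closed interval. Therefore
\[
|F_t(z)|\le\|G_{[1,N+1)}(z)\|\le C_{A+1}2^{-\nu}\le Ce^{-cM_N(q)}.\qed
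\]

\subsection{Proof of Theorem \ref{Main}}
Write $F_{t_a}(z)=\sum_{j\geq0}c_{a,j}z^j$. By Proposition \ref{Key} and Cauchy's estimates,
\[
|c_{a,j}|\le Ce^{-cM_N(q_a)}(\ell/c)^j\qquad(a\ne0).
\]
By \eqref{PiDef} and \eqref{Cum}, $\Pi_{0,1}=1$, and for $b\ge2$ the polynomial $\Pi_{0,b}$ vanishes at $0$, has degree at most $3(b-1)$, and has bounded coefficients. Since
\begin{equation}\label{Conv}
\Pi_{a,b}(w)=\sum_{j=0}^{b-1}c_{a,j}\,w^j\,\Pi_{0,b-j}(w),
\end{equation}
part (ii) follows.

To prove (i), we first establish the uniform estimate
\begin{equation}\label{Unif}
\sup_k|\bbP(S_N=k)-\cE_{r,N}(k)|\le C_r\,\ell^r\sig^{-r-1}\qquad(r\ge1).
\end{equation}
Denote the left side of \eqref{PiDef} by $\Psi_a(\ve,w)$. For real $h$ with $|h|\le z_0\sig$,
\[
\bbE\big[e^{it_aS_N}e^{ih\bar S_N/\sig}\big]=e^{-h^2/2}\,\Psi_a(1/\sig,ih).
\]
Let $\delta<\pi/J$ be a small constant and put $\ve_h=\delta/(\ell(1+|h|))$. By Proposition \ref{Key} and \eqref{Cum}, the function $\ve\mapsto\Psi_a(\ve,ih)$ is holomorphic on the disc $|\ve|\le\ve_h$, and there
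\[
|\Psi_a(\ve,ih)|\le Ce^{C|\ve||h|^3}\le Ce^{h^2/4}.
\]
Put $h_*=\delta\sig/(4\ell)$, and take $\sig_*$ so large that $h_*\ge1$ and $1/\sig\le z_0$. If $|h|\le h_*$, then $1/\sig\le\ve_h/2$. Cauchy's estimates in $\ve$ then give
\begin{equation}\label{Local}
\Big|\bbE\big[e^{it_aS_N}e^{ih\bar S_N/\sig}\big]-e^{-h^2/2}\sum_{b=1}^r\frac{\Pi_{a,b}(ih)}{\sig^{b-1}}\Big|\le C_r\Big(\frac{\ell(1+|h|)}{\sig}\Big)^re^{-h^2/4}.
\end{equation}
The arcs of radius $h_*/\sig$ around the resonant points are disjoint in $\bbR/2\pi\bbZ$. Outside them the characteristic function is at most $Ce^{-ch_*^2}$, by Proposition \ref{Away}. Fourier inversion yields
\[
\bbP(S_N=k)=\sum_{a=0}^{J-1}\frac{e^{-it_ak}}{2\pi\sig}\int_{-h_*}^{h_*}e^{-ihk_N}\,\bbE\big[e^{it_aS_N}e^{ih\bar S_N/\sig}\big]dh+O(e^{-ch_*^2}).
\]
Insert \eqref{Local} and extend the integrals of the polynomial terms to $\bbR$. The extension costs $O(e^{-ch_*^2})$, because the coefficients of $\sig^{1-b}\Pi_{a,b}$ are bounded. Since $h_*\ge c\sig/\ln\sig$, these errors are smaller than any power of $1/\sig$. Now \eqref{Unif} follows from
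\[
\frac1{2\pi}\int_\bbR e^{-ihx}(ih)^je^{-h^2/2}dh=H_j(x)\fg(x).
\]

It remains to obtain the decay in $k$. Suppose that $|k_N|\le\sig$, and apply \eqref{Unif} with $r'=r+p+1$ in place of $r$. The error is at most
\[
C\sig^{-r-1-p}\le C\sig^{-r-1}(1+|k_N|)^{-p}.
\]
By (ii), $|\cE_{r',N}(k)-\cE_{r,N}(k)|$ is bounded by the right side of (i). This proves (i) for such $k$.

If $|k_N|>\sig$, then Markov's inequality and \eqref{Cum} give
\[
\bbP(S_N=k)\le e^{-|k_N|}\big(e^{\Lambda(1/\sig)}+e^{\Lambda(-1/\sig)}\big)\le Ce^{-|k_N|}.
\]
Also $|\cE_{r,N}(k)|\le Ce^{-|k_N|}$ by (ii). In this range $e^{-|k_N|}\le C\sig^{-r-1}(1+|k_N|)^{-p}$, which completes the proof.\qed

\subsection{Proof of Corollary \ref{Cor}}
Put
\[
\hat P_{a,1,N}=P_{a,1,N}+\sig_N^{-1}P_{a,2,N},\qquad\hat P_{a,b,N}=\sig_N^{-1}P_{a,b+1,N}\quad(b\ge2).
\]
The coefficients are bounded, since $\ell_N^{\,b}=O(\sig_N)$. The double sum in the corollary equals $\cE_{r+1,N}(k)$, so (i) follows from \eqref{Unif}. For (ii), note that by Theorem \ref{Main}(ii) the terms of $\cE_{r,N}$ with $a\ne0$ are $O(e^{-cM_N}/\sig_N)$, and apply Theorem \ref{Main}(i).\qed

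\section{Classical Edgeworth expansions: proof of Theorem \ref{Crit}}
\subsection{Uniqueness of the oscillating terms}
For a polynomial $Q$ let $\|Q\|_*=\max_{|x|\le1}|Q(x)|$. The next lemma is a quantitative form of the uniqueness result in \cite[\S5]{DH1}.

\begin{lemma}\label{Unique}
Let $Q_0,\dots,Q_{J-1}$ be polynomials of degree at most $d$. If $\sig_N$ is large enough in terms of $J$ and $d$, then
\[
\max_a\|Q_a\|_*\le C_{J,d}\,\sup_k\Big|\sum_{a=0}^{J-1}Q_a(k_N)\fg(k_N)e^{-it_ak}\Big|.
\]
\end{lemma}
\begin{proof}
Let $\eta$ be the left side and $\eta'$ the supremum on the right. Then $|Q_a'|\le C\eta$ on $[-2,2]$. Given $|x|\le1$, choose $J$ consecutive integers $k$ with $|k_N-x|\le J/\sig_N$. For each of them,
\[
\Big|\sum_aQ_a(x)e^{-it_ak}\Big|\le C\eta'+C\eta/\sig_N.
\]
Fourier inversion on $\bbZ/J\bbZ$ gives the same bound for each $|Q_a(x)|$. Thus $\eta\le C\eta'+C\eta/\sig_N$, and the lemma follows.
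\end{proof}

\begin{proof}[Proof of Theorem \ref{Crit}]
Let $Q_a=\sum_{b=1}^r\sig_N^{1-b}P_{a,b,N}$. The error in \eqref{Unif} is $o(\sig_N^{-r})$. So if
\begin{equation}\label{Qsmall}
\|Q_a\|_*=o(\sig_N^{1-r})\qquad\text{for all }a\ne0,
\end{equation}
then the classical expansion holds with $P_{b,N}=P_{0,b,N}$. Conversely, suppose that a classical expansion holds. Subtracting it from $\cE_{r,N}$ changes only the polynomial with $a=0$, and Lemma \ref{Unique} gives \eqref{Qsmall}.

By \eqref{Conv}, $Q_a$ is the image under the linear isomorphism $w^j\mapsto H_j$ of
\[
\sum_{j=0}^{r-1}\frac{c_{a,j}}{\sig_N^j}\,w^j\sum_{b=1}^{r-j}\sig_N^{1-b}\Pi_{0,b}(w).
\]
Each inner sum has bounded coefficients and constant term $1$. Comparing the coefficients of $1,w,\dots,w^{r-1}$ in turn shows that \eqref{Qsmall} is equivalent to
\begin{equation}\label{csmall}
c_{a,j}\sig_N^{-j}=o(\sig_N^{1-r})\qquad(a\neq0,\ 0\le j<r).
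\end{equation}
Finally,
\[
\bbE\big[e^{it_aS_N}e^{w\bar S_N/\sig_N}\big]=F_{t_a}(w/\sig_N)\,e^{\Lambda(w/\sig_N)}.
\]
The last factor has constant term $1$, and each of its Taylor coefficients is bounded in $N$ by \eqref{Cum}. The same comparison shows that \eqref{csmall} is equivalent to \eqref{CritEq}. For $r=1$, condition \eqref{CritEq} says that the nontrivial Fourier coefficients of $S_N$ modulo $J$ tend to zero.
\end{proof}

\subsection{Comparison with Prokhorov's sums}\label{SecProk}
Here we prove \eqref{MM}. Constant functions $U_n$ give $M_N(q)\le M_N^\circ(q)$. For a random variable $Z$ with values in $\bbZ/q\bbZ$, put $\gamma(Z)=1-\max_x\bbP(Z=x)$. If $Z$ is a function of $X_n$ and $Z'$ is a function of $X_{n+1}$, then
\begin{align*}
2\bbP(Z\ne Z')&=\sum_x\bbE(\one_{\{Z=x\}}-\one_{\{Z'=x\}})^2\\
&\ge(1-\rho(1))\sum_x\big(\Var\one_{\{Z=x\}}+\Var\one_{\{Z'=x\}}\big)\\
&\ge(1-\rho(1))\big(\gamma(Z)+\gamma(Z')\big).
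\end{align*}
Apply this with $Z=U_n-Y_n$ and $Z'=U_{n+1}$, reduced modulo $q$, and sum over $n$. Since $\gamma(Y_n)\le\gamma(U_n-Y_n)+\gamma(U_n)$ and $\gamma(U_1)\le1$, we get the upper bound on $M_N^\circ(q)$.

If $q>2K$, then distinct values of $Y_n$ have distinct residues, so $\Var(Y_n)\le4K^2\gamma(Y_n)$. Together with \eqref{PelEq} this gives $M_N^\circ(q)\ge c\sig_N^2$.

\appendix
\section{Proof of Theorem \ref{RPF}}\label{AppRPF}
Write $R_n=T_n[e^{z\xi_n}]$ and let $|z|\le1$. Since $\xi_n$ is bounded and centered,
\[
\|R_n-T_n\|\le C|z|,\qquad\|e^{z\xi_n}-1\|\le C|z|\sqrt{v_n},\qquad|\bbE e^{z\xi_n}-1|\le C|z|^2v_n.
\]
Together with \eqref{Semi} this gives, for $g\in L^2(\mu_{n+1})$ of mean zero,
\begin{equation}\label{MeanZero}
[R_ng]_n\le(\tau+C|z|)[g]_{n+1},\qquad|\mu_n(R_ng)|\le C|z|\sqrt{v_n}\,[g]_{n+1}.
\end{equation}

Set $\psi_{N+1}=\one$, and define backwards
\[
\la_n=\mu_n(R_n\psi_{n+1}),\qquad\psi_n=\la_n^{-1}R_n\psi_{n+1},\qquad\eta_n=[\psi_n]_n.
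\]
Thus $\mu_n(\psi_n)=1$. Writing $\psi_{n+1}=\one+(\psi_{n+1}-\one)$ and using \eqref{MeanZero}, we get
\begin{align}
|\la_n-1|&\le C|z|^2v_n+C|z|\sqrt{v_n}\,\eta_{n+1},\label{LamRec}\\
|\la_n|\,\eta_n&\le C|z|\sqrt{v_n}+(\tau+C|z|)\eta_{n+1}.\notag
\end{align}
Let $\tau'=(1+\tau)/2$. If $z_0$ is small and $|z|\le2z_0$, then backward induction starting from $\eta_{N+1}=0$ gives
\[
|\la_n-1|\le C|z|\le\tfrac12,\qquad\eta_n\le\tau'\eta_{n+1}+C|z|\sqrt{v_n}\le1.
\]
So the construction is well defined and holomorphic in $z$, and $\eta_n\le C|z|$. For $I=[j,j')$, Young's inequality gives
\[
\sum_{n\in I}\eta_{n+1}^2\le C\big(\eta_{j'}^2+|z|^2V_I\big)\le C|z|^2(1+V_I).
\]
With \eqref{LamRec} and the Cauchy--Schwarz inequality this proves \eqref{PF2}. Also $\bbE e^{z\bar S_N}=\mu_1(R_1\cdots R_N\one)=\prod_n\la_n$.

To bound $R_I$, take $g_{j'}$ with $\|g_{j'}\|\le1$ and put $g_n=\la_n^{-1}R_ng_{n+1}$ for $n\in I$. Decompose $g_n=\alpha_n\psi_n+r_n$ with $\alpha_n=\mu_n(g_n)$, so that $r_n$ has mean zero. Then
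\[
\alpha_n-\alpha_{n+1}=\la_n^{-1}\mu_n(R_nr_{n+1}),\qquad r_n=\la_n^{-1}R_nr_{n+1}-(\alpha_n-\alpha_{n+1})\psi_n.
\]
By \eqref{MeanZero}, after decreasing $z_0$ if necessary,
\[
|\alpha_n-\alpha_{n+1}|\le C|z|[r_{n+1}]_{n+1},\qquad[r_n]_n\le\tau'[r_{n+1}]_{n+1}.
\]
Since $|\alpha_{j'}|\le1$ and $[r_{j'}]_{j'}\le C$, both $\alpha_j$ and $\|r_j\|$ are bounded. As $\|\psi_j\|\le2$, we conclude that $\|\la_I^{-1}R_Ig_{j'}\|=\|g_j\|\le C_1$.\qed

\section{Proof of Theorem \ref{Sharp}}
\subsection{A logarithmic term}
Fix $m$, and split a sequence of fair coins $\omega_n\in\{0,1\}$ into consecutive groups of length $m$. Let $\chi_n$ be the product of the coins of the current group up to time $n$. Put
\[
X_n=(\omega_n,\chi_n),\qquad Y_n=2\omega_n+\chi_n\one_{\{m|n\}},\qquad N=m2^m.
\]
From any state the chain moves to $(0,0)$ with probability $\frac12$, so $\phi(2)\le\frac14$. By Proposition \ref{Classes}(a), Theorem \ref{Main} applies with constants independent of $m$.

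The sum $S_N$ consists of $2^m$ independent copies of $\zeta=2(\omega_1+\dots+\omega_m)+\one_E$, where $E=\{\omega_1=\dots=\omega_m=1\}$ has probability $p=2^{-m}$. Hence $\sig_N^2\sim m2^m$ and $\ln\sig_N\sim\frac12m\ln2$ as $m\to\infty$. Since $(-1)^\zeta=1-2\cdot\one_E$,
\[
\bbE[e^{i\pi S_N}\bar S_N]=2^m(1-2p)^{2^m-1}\cdot(-2p)(m+1-p)\sim-2e^{-2}m.
\]
The point $\pi=t_{J/2}$ is resonant. By \eqref{First} and \eqref{Cum}, $\|P_{J/2,2,N}\|_*\ge c\ln\sig_N$ for large $m$. Lemma \ref{Unique} then gives
\[
\sup_k|\cE_{2,N}(k)-\cE_{1,N}(k)|\ge c\,\sig_N^{-2}\ln\sig_N.
\]
Part (i) follows from \eqref{Unif} with $r=2$.

\subsection{A $\rho$-mixing chain with no expansion}
Let $h=2d+1\ge3$, and identify the cycle $\bbZ/h\bbZ$ with $\{-d,\dots,d\}$. Let $\mu$ be the probability measure proportional to $4^{-|x|}$. Consider the stationary reversible chain which moves from $x$ to each neighbor $y$ with probability $\frac14\min(1,\mu(y)/\mu(x))$ and otherwise stays at $x$. Let $Y_n\in\{-1,0,1\}$ be its signed step. We need three properties.

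First, $\rho(1)\le\frac{15}{16}$ for every $h$. Indeed, for $0<x\le d$ the Cauchy--Schwarz inequality gives
\[
|g(x)-g(0)|^2\le2^{x+1}\sum_{j=1}^x2^{-j}|g(j)-g(j-1)|^2,
\]
and similarly for $x<0$. Let $x'$ be the neighbor of $x$ nearer to $0$, and let $T$ be the transition operator. Summing against $\mu$, we get
\[
\Var_\mu(g)\le4\sum_{x\ne0}\mu(x)|g(x)-g(x')|^2\le16\,\langle g,g-Tg\rangle_\mu .
\]
So the spectral gap is at least $\frac1{16}$. The spectrum is nonnegative, because the chain stays put with probability at least $\frac12$. This proves the bound on $\rho(1)$.

Second, for fixed $h$ the variance of the sum of the steps tends to infinity. For a finite irreducible chain the asymptotic variance vanishes only if the functional is a constant plus a coboundary. That is not the case here, since the sums along the two orientations of the cycle are $h$ and $-h$.

Third, $\mu(|x|\ge2)\le\frac19$. The sum of the steps is congruent modulo $h$ to the difference between the last and first positions. Hence it lies within distance $2$ of $h\bbZ$ with probability at least $\frac79$.

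Now concatenate independent stationary runs of such chains, on cycles of lengths $h_1,h_2,\dots$, and put $Y_n=0$ at the junctions. The resulting chain has $\rho(1)\le\frac{15}{16}$. Let $N_j$ be the index of the last summand of the $j$-th run, with $N_0=0$, and put $w_j=N_{j-1}+2$. Inductively, choose an odd $h_j\ge j(2w_j+1)$, and then make the $j$-th run so long that $\sig_{N_j}\ge h_j$. By the independence of the runs, $\sig_N\to\infty$.

With probability at least $\frac79$, the sum $S_{N_j}$ is within $w_j$ of $h_j\bbZ$. With probability at least $\frac34$, it is within $2\sig_{N_j}$ of its mean. So with probability more than $\frac12$ it lies in a set of at most
\[
(2w_j+1)\Big(\frac{4\sig_{N_j}}{h_j}+1\Big)\le\frac{5\sig_{N_j}}{j}
\]
integers. Therefore $\sig_{N_j}\max_k\bbP(S_{N_j}=k)\ge j/10$, which proves part (ii).\qed

\end{document}
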